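# Bounds on Lorentzian Vacuum Transitions in $f(R)$ gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the semiclassical exponent $B$ of the probability of a transition between two minima of a scalar potential, for a closed FLRW universe in $f(R)$ gravity. The Ricci scalar is dynamical and no thin wall approximation is made. For convex $f$ with a stable scalaron and no runaway direction, we prove that $B$ is the minimum of a positive functional, and that a finite minimum is attained by a regular solution. It follows that $B$ decreases when $f$ increases with the false vacuum held fixed. In particular, the transition is more probable than in the Einstein theory with the same false vacuum and Planck mass. For a Minkowski false vacuum, $B$ is also larger than Coleman's flat space exponent, and this bound is optimal. In the Starobinsky model with non-negative false vacuum energy, $B$ is a non-increasing function of the $R^2$ coupling. This settles a sign on which earlier computations disagree.

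## 1 Introduction

A metastable vacuum decays by nucleating bubbles, at a rate controlled by the action of the bounce [1]. Coleman and De Luccia included gravity in this picture [2], and Hawking and Moss found a homogeneous decay channel for de Sitter space [3].

The same transitions can be described by WKB solutions of the Wheeler-DeWitt (WDW) equation [4, 5]. García-Compeán, Hernández-Aguilar, Mata-Pacheco and Ramírez recently applied this approach to $f(R)$ gravity [6]. They work with a thin wall whose tension terms are free parameters. Their explicit results require a constant Ricci scalar or a power law $f$. For the closed metric they find that a constant $R$ is inconsistent, and they treat limiting regimes of the scale factor. They conclude that the change in the probability depends on the model, and in their examples the Starobinsky model $f=R+\beta R^2$ [7] gives the smallest probability.

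Euclidean studies disagree even on the sign of this effect. At first order in $\beta$, with a thin wall and weak gravity, Hu found that the $R^2$ term raises the rate [8]. Salehian and Firouzjahi, also at first order and with a thin wall, found that it typically lowers the rate [9]. Salvio et al. observed that the term softens the gravitational correction to Higgs decay [10]. Vicentini and Rinaldi argued that a quadratic term excludes the bounce of flat space altogether [11].

In this work we determine the sign, within the closed minisuperspace, without expanding in $\beta$, in Newton's constant or in the thickness of the wall. Let $B_E$ be the exponent of the Einstein theory whose Lagrangian is the tangent to $f$ at the false vacuum, and let $B_0$ be the exponent without gravity. Under the hypotheses of section 2.1, and when $B_E$ is finite, we prove

$$
B[f]<B_E\quad\text{for any false vacuum},\qquad B_0<B[f]<B_E\quad\text{for a Minkowski false vacuum}. \tag{1}
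$$

Our tool is Espinosa's tunneling potential action [12], which was extended to several fields in [13] and derived by a canonical transformation in [14]. With gravity, the statement that the bounce is its absolute minimum was left open in [12]. Assuming it, Espinosa showed that Einstein gravity and higher barriers both increase the exponent of Minkowski and anti-de Sitter vacua [15]. Our first comparison follows his argument. We prove the minimum property in the form that we need, including de Sitter vacua. The lower bound in (1) and the treatment of the Starobinsky model need different arguments.

Section 2 sets up the WKB problem and states the minimum principle. Section 3 proves (1). Section 4 deals with models with $R^2$ terms, and section 5 contains our Final Remarks. The existence proof is given in Appendix A.

## 2 Semiclassical exponents in the Hamiltonian formalism

### 2.1 The closed FLRW minisuperspace

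We set $8\pi G=1$ and take the Lagrangian density $\frac12 f(R)-\frac12(\partial\phi)^2-V(\phi)$. Let $F=f_R$ and $U(F)=\frac12\sup_R[FR-f(R)]$. For the closed FLRW metric with lapse $N$ and scale factor $a$, the reduced Lagrangian is

$$
L=2\pi^2\Big[-\frac{3aF\dot a^2+3a^2\dot a\dot F}{N}+\frac{a^3\dot\phi^2}{2N}+N\big(3aF-a^3(U+V)\big)\Big]. \tag{2}
$$

We use the Einstein frame variables [16], $\rho=a\sqrt F$ and $\Phi=(F,\phi)$, with

$$
|d\Phi|^2=\frac{3\,dF^2}{2F^2}+\frac{d\phi^2}{F},\qquad W(\Phi)=\frac{U(F)+V(\phi)}{F^2}. \tag{3}
$$

This is a point transformation of minisuperspace, so it does not change the leading WKB order. The metric (3) is that of a hyperbolic plane, and hence is complete.

Under the barrier $\Psi\sim e^{-S/\hbar}$, and for any factor ordering the WDW equation gives

$$
-\frac{(\partial_\rho S)^2}{24\pi^2\rho}+\frac{|\nabla S|^2}{4\pi^2\rho^3}=2\pi^2(\rho^3W-3\rho). \tag{4}
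$$

From now on a dot is a derivative with respect to the parameter $\xi$ of the characteristics, defined by $\partial_\rho S=-12\pi^2\rho\dot\rho$ and $\nabla S=2\pi^2\rho^3\dot\Phi$. The characteristics obey

$$
\nabla_\xi(\rho^3\dot\Phi)=\rho^3\nabla W,\qquad \dot\rho^2=1-\frac{u\rho^2}{3},\qquad \ddot\rho=-\frac\rho3\big(W+|\dot\Phi|^2\big), \tag{5}
$$

where $u=W-\frac12|\dot\Phi|^2$ is the tunneling potential. With $h=\dot\rho/\rho$ they imply

$$
\dot u=3h|\dot\Phi|^2,\qquad \dot h=-\rho^{-2}-\tfrac12|\dot\Phi|^2 . \tag{6}
$$

Every critical point of $W$ gives a solution of (5) with constant $R=4FW$. The condition for it is

$$
V'=0,\qquad 2f-Rf_R=4V. \tag{7}
$$

A constant Ricci scalar is therefore consistent with the closed metric. The opposite conclusion of [6] comes from taking $\partial_MS$ parallel to the gradient of the potential term of the constraint, which (4) does not imply. For the flat metric that prescription gives $3f-Rf_R=6V$ instead of (7). For $f=R$ this would mean $R=3V$ instead of $R=4V$.

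We make three hypotheses.

**(i)** $V$ is smooth, $V\to\infty$ as $|\phi|\to\infty$, and $V$ has exactly three critical points $\phi_A<\phi_T<\phi_B$. Moreover $V''(\phi_A)>0$ and $V_B<V_A$.

**(ii)** $f$ is smooth, with $f_{RR}>0$, on an interval where $f_R$ takes every positive value. The only critical point $F_A$ of $W(\cdot,\phi_A)$ is a non-degenerate minimum.

**(iii)** The set $\{W\le w\}$ is compact for some $w>W_T:=\inf_FW(F,\phi_T)$.

Hypothesis (ii) says that the scalaron is stable, and (iii) excludes runaways. Both hold for $f=R+\beta R^2$ when $\beta>0$ and $1+8\beta V_B>0$, that is, when $f_R>0$ in the true vacuum. They also hold for $f=R^{1+n}$ with $0<n<1$ and $V_B>0$.

We write $\Phi_A=(F_A,\phi_A)$, and $W_A$ and $R_A$ for the false vacuum values. We call the regions $\phi<\phi_T$ and $\phi>\phi_T$ side A and side B. On side A we have $W\ge W_A$, with equality only at $\Phi_A$.

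A *bounce* is a solution of (5) that starts on side B with $\rho=0$ and $\dot\Phi=0$, and ends as follows.

- If $W_A>0$, it closes at a second regular pole on side A. In this case we also count the Hawking-Moss sphere with $\phi=\phi_T$ and $W=W_T$.
- If $W_A\le0$, it extends to $\xi=\infty$, with $\Phi\to\Phi_A$ and $\dot\Phi\to0$.

Its exponent is the increase of $S$ along it, minus the corresponding quantity for the false vacuum. The transition probability is $P\sim e^{-B/\hbar}$, where $B$ is the least exponent. In the notation of [6], $B/\hbar$ plays the role of $|\Gamma_0|$. The additional factor of two used there affects none of our inequalities.

### 2.2 A minimum principle

Consider a geodesic ball in the four-dimensional space form of scalar curvature $4u$. Let $\rho$ be the radius of its boundary sphere and $c$ the outward derivative of that radius, so that $c^2=1-u\rho^2/3$. Its area and volume are

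$$
\mathcal A=2\pi^2\rho^3,\qquad \mathcal V=\frac{2\pi^2}{3}\rho^4\frac{2+c}{(1+c)^2},
$$

and $d\mathcal A/d\mathcal V=3c/\rho$ decreases as the ball grows. The volume of the whole space is $\Omega(u)=24\pi^2/u^2$ for $u>0$, and $\Omega=\infty$ otherwise.

For $d\sigma\ge0$ we define

$$
\ell_u(d\sigma,du)=\sup_{\rm balls}\big(\mathcal A\,d\sigma+\mathcal V\,du\big). \tag{8}
$$

The maximizing ball satisfies $du=-3c\,d\sigma/\rho$, which gives

$$
\ell_u=\frac{2\pi^2\rho^3\,d\sigma}{(1+c)^2}=\frac{6\pi^2(D+du)^2}{u^2D},\qquad D^2=du^2+3u\,d\sigma^2 . \tag{9}
$$

This is the action density of [12]. For $u\le0$ and a nonzero displacement, it is finite only if $du<0$ and $D^2>0$.

The form (8) shows that $\ell$ is non-negative, lower semicontinuous, convex in $(d\sigma,du)$ and non-decreasing in $d\sigma$. Using large balls and complements of balls, we also find

$$
\ell_u\ge\Omega\,du\quad(du>0),\qquad \ell_u(d\sigma,du)=\Omega\,du+\ell_u(d\sigma,-du)\quad(u>0). \tag{10}
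$$

We now treat $u$ as an independent coordinate and set

$$
\Delta=\max(W-u,0),\qquad d\sigma=\sqrt{2\Delta}\,|d\Phi| .
$$

An *escape path* is a locally Lipschitz curve $(\Phi,u)$ on an open interval. It lies on side A near its initial end and on side B near its final end. At both ends $\Delta\to0$ and $u$ has a limit. Its cost is

$$
J=Q(u_{\rm in})+\int\ell_u(d\sigma,du),\qquad Q(u)=\int_{W_A}^u\Omega(u')\,du', \tag{11}
$$

where $u_{\rm in}\ge W_A$ is the initial value of $u$. If $W_A\le0$, a finite cost requires $u_{\rm in}=W_A$.

**Theorem 1.** *Assume (i)–(iii). If $\inf J$ is finite, it is attained by a bounce and equals $B$. If it is infinite, there is no bounce, and we set $B=\infty$.*

We show here that every bounce, traversed towards its center, is an escape path whose cost is its exponent. Appendix A shows that a finite infimum is attained by a bounce.

By (6), the ball with $c=\dot\rho$ is the maximizer in (8). The function $G=-4\pi^2\rho^2(1+c+c^2)/(1+c)$ satisfies

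$$
dG=-12\pi^2\rho c\,d\rho+\mathcal V\,du . \tag{12}
$$

Moving outwards along the bounce, we therefore have

$$
dS=\mathcal A\,d\sigma-12\pi^2\rho c\,d\rho=(\mathcal A\,d\sigma-\mathcal V\,du)+dG .
$$

The bracket is $\ell$ for the reversed curve, and $G=0$ at the center.

If $W_A>0$, then $G=-24\pi^2/u_{\rm in}$ at the second pole, while the false vacuum has $S=-24\pi^2/W_A$. The difference is $Q(u_{\rm in})$, as required. The Hawking-Moss sphere corresponds to a path with $\Delta=0$ and $u=W_T$, of cost $Q(W_T)$.

If $W_A\le0$, the remainder at large $\rho$ is $G(\rho,u)-G(\rho,W_A)=O(\mathcal V\,|u-W_A|)$. Since $\Phi_A$ is a non-degenerate minimum, $u-W_A$ decays exponentially in $\rho$ for $W_A=0$, and faster than $\rho^{-6}$ for $W_A<0$. The remainder thus vanishes.

## 3 Transitions for an arbitrary $f(R)$

### 3.1 Comparison with Einstein gravity

The tangent Lagrangian

$$
f_E(R)=f(R_A)+F_A(R-R_A)=F_AR-2U(F_A)
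$$

describes Einstein gravity with the same false vacuum and the same effective Planck mass. Its minisuperspace is obtained by setting $F=F_A$ in (3), and Theorem 1 holds for it with the same proof. When $f(0)=0$, $f_R(0)=1$ and $V_A=0$, it is General Relativity (GR) itself.

**Theorem 2.** *Let $f$, $f_1$ and $f_2$ satisfy (i)–(iii) with the same potential $V$.*

*(a) If $f_1\le f_2$ on their common interval of definition, with equality at the false vacuum curvature of $f_1$, then $B[f_2]\le B[f_1]$.*

*(b) If $B_E$ is finite, then $B[f]<B_E$. In particular, a bounce exists in the $f(R)$ theory.*

*Proof.* (a) The graphs of $f_1$ and $f_2$ are tangent at $R_A$. By (7), the two theories have the same $\Phi_A$ and $W_A$, and hence the same $Q$. The Legendre transform reverses order, so $U_2\le U_1$ and $W_2\le W_1$. The metric (3) does not depend on $f$. Every escape path of the first theory is therefore an escape path of the second, with no larger $d\sigma$ and no larger cost. Theorem 1 gives the claim.

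(b) The minimizer of the Einstein theory is an escape path of the $f(R)$ theory with the same cost. Thus $B[f]\le B_E$. Suppose that equality holds, and note that

$$
\partial_FW(F_A,\phi)=-2(V-V_A)/F_A^3 .
$$

This is nonzero at $\phi_T$, so $W_T<W(F_A,\phi_T)$. If the Einstein minimizer is the Hawking-Moss sphere, we obtain $B[f]\le Q(W_T)<B_E$, a contradiction.

Otherwise the Einstein minimizer has $\Delta>0$ and also minimizes $J$ in the $f(R)$ theory. By Step 2 of Appendix A, it solves (5) with $F\equiv F_A$. The $F$ component of (5) then reads

$$
F_A\dot\phi^2+4(V-V_A)=0, \tag{13}
$$

which fails where $\phi=\phi_T$. $\square$

### 3.2 Minkowski false vacuum

Let $R_A=0$. Moving a constant between $U$ and $V$, we may assume $V_A=U(F_A)=0$. Then $U>0$ for $F\ne F_A$.

For a function $\psi$ on $\mathbb R^4$ tending to $\phi_A$ at infinity, let $\mathcal T=\frac12\int|\nabla\psi|^2$ and $\mathcal P=\int V(\psi)$. By the theorem of Coleman, Glaser and Martin [17], the least action of a bounce without gravity is

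$$
B_0=\inf_{\mathcal P<0}\frac{\mathcal T^2}{-4\mathcal P}, \tag{14}
$$

and it is attained by a radial monotone solution $\phi_c(r)$.

**Theorem 3.** *Assume (i)–(iii) and $R_A=0$. Then $B[f]>B_0$. If $\int_0^\infty r\phi_c'^2\,dr<2F_A$, then $B_0$ is the infimum of $B[f]$ over all such $f$ with the given value of $F_A$.*

*Proof of the bound.* We may assume that $B$ is finite and take a minimizing bounce. Along it $u$ increases to $0$. Let $s$ be the Jordan frame distance from the center, so that $d\xi=\sqrt F\,ds$. Extend $F$, $\phi$ and $u$ as constants to $s<0$.

For $\lambda\in\mathbb R$, put $r=s+\lambda$ and define $\psi_\lambda(r)=\phi(r-\lambda)$ on $r>0$. We bound (8) from below with the trial ball of boundary radius $\rho_1=r\sqrt F$. With primes denoting $d/dr$, set

$$
C=\sqrt{1-uFr^2/3},\qquad y=\frac{rF'}{2F},\qquad \Gamma=-G(\rho_1,u)-6\pi^2\rho_1^2 .
$$

Then $d\rho_1=\sqrt F(1+y)\,dr$, and (12) gives

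$$
-\mathcal V\,du=d\Gamma-12\pi^2rF(C-1)(1+y)\,dr .
$$

Next, $\mathcal A\,d\sigma=2\pi^2r^3\,(2F^2\Delta)\,dr$. There are two expressions for $F^2\Delta$:

$$
F^2\Delta=\frac12\psi_\lambda'^2+\frac{3Fy^2}{r^2},\qquad F^2\Delta=U+V+\frac{3F(C^2-1)}{r^2}.
$$

The first is $\Delta=\frac12|\dot\Phi|^2$ and the second is $\Delta=W-u$. Using each of them once, we obtain

$$
\mathcal A\,d\sigma-\mathcal V\,du=d\Gamma+2\pi^2\Big[r^3\Big(\frac12\psi_\lambda'^2+V+U\Big)+3rF\,(C-1-y)^2\Big]dr . \tag{15}
$$

The function $\Gamma=O(|u|r^4)$ vanishes at $r=0$ and at infinity. For $\lambda<0$, the part of the bounce that is omitted has non-negative cost. Hence, for every $\lambda$,

$$
B\ \ge\ \mathcal T[\psi_\lambda]+\mathcal P[\psi_\lambda]+2\pi^2\int_0^\infty r^3U\,dr\ >\ \mathcal T[\psi_\lambda]+\mathcal P[\psi_\lambda]. \tag{16}
$$

The last inequality is strict because $F\equiv F_A$ on a half line would, by (13), force $\Phi\equiv\Phi_A$. Uniqueness for the $\phi$ equation similarly gives $\mathcal T>0$.

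For large negative $\lambda$, the function $\psi_\lambda$ lies on side A, so $\mathcal P\ge0$. At the center $W=u<0$, so $V<0$ there. For large positive $\lambda$ we therefore have $\mathcal P\sim-{\rm const}\,\lambda^4$, while $\mathcal T=O(\lambda^3)$. By continuity, $\mathcal T+2\mathcal P=0$ for some $\lambda$. At this value $\mathcal T+\mathcal P=\mathcal T^2/(-4\mathcal P)\ge B_0$.

*Proof of optimality.* Let $e=\frac12\phi_c'^2-V(\phi_c)$. Since $e'=-3\phi_c'^2/r$, the function $e$ is positive. Define

$$
F_c(r)=F_A-\frac13\int_r^\infty r'e\,dr' .
$$

This function is increasing, and $F_c(0)=F_A-\frac12\int r\phi_c'^2\,dr>0$. The flat Jordan metric, with the fields $(F_c,\phi_c)$, solves the equations with $U\equiv0$. Indeed $R=0$, the constraint is $3F_c'/r=e$, and the trace equation $3\Box F_c=-\phi_c'^2-4V$ follows from it. For $\lambda=0$ the trial ball is the maximizing one and $C=1+y$. By (15), this path has cost $B_0$.

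Now take $U_j=(F-F_A)^2/j+Z(F)$. Here $Z$ is smooth and convex, vanishes for $F\ge F_c(0)/2$, and diverges as $F\to0$. The Legendre transforms $f_j$ satisfy (ii) and (iii).

On $r\ge\varepsilon$ the ratio $(F_c-F_A)^2/\Delta$ is bounded, since $F_c-F_A$ is quadratic in the exponential tail of $\phi_c$. Also $c$ is bounded. By (9), the cost of this part of the path changes by a factor $1+O(1/j)$.

We stop the path at $r=\varepsilon$ and complete it by the descent of Step 3 in Appendix A, at a cost $O(\Delta^3)$. This is possible because $V'(\phi_c(0))\ne0$. Letting $j\to\infty$ and then $\varepsilon\to0$ gives $B[f_j]\to B_0$. $\square$

## 4 Models with $R^2$ terms

### 4.1 The Starobinsky model

For $f=R+\beta R^2$ we have $U=(F-1)^2/8\beta$, $F_A=1+8\beta V_A$ and $1/W_A=1/V_A+8\beta$. When $V_A>0$, the tangent theory has a different Planck mass from GR, so Theorem 2 does not compare the model with GR. The Hawking-Moss exponent

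$$
B_{HM}=24\pi^2\Big(\frac1{V_A}-\frac1{V_T}\Big)
$$

does not depend on $\beta$.

**Theorem 4.** *Assume (i) and $V_A\ge0$. On the range $\beta>0$, $1+8\beta V_B>0$, the exponent $B(\beta)$ is non-increasing and $B(\beta)\le B_{GR}$. The inequality is strict unless both sides are infinite or both equal $B_{HM}$.*

*Proof.* For $V_A=0$ this follows from Theorem 2. Let $V_A>0$.

Suppose that $B(\beta)<B_{HM}$, so that the minimizer is a non-constant bounce on $S^4$. On it $u<W_T<1/8\beta$. Introduce coordinates $(z,u_0)$ by

$$
F_0=1+8\beta u_0,\qquad u=\frac{u_0}{F_0},\qquad F=F_0+\sqrt{8\beta F_0}\,z .
$$

Completing the square gives

$$
W-u=\frac{V+z^2-u_0}{F^2}. \tag{17}
$$

If we vary $\beta$ with $(z,\phi,u_0)$ held fixed, we therefore obtain a family of escape paths. Their cost is differentiable in $\beta$, because $F^2\Delta$ is unchanged and $D^2/(d\sigma^2+du^2)$ is bounded below along the bounce, including near its poles.

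By the Euler-Lagrange equations, the induced variations of $\Phi$ and $u$ leave only end terms. These vanish at the center, where $\mathcal A=\mathcal V=0$. At the other pole, the term $-\Omega\,\delta u$ cancels the variation of the upper limit in $Q$. Only the explicit dependence on $\beta$ remains. Since $\partial_\beta W=-R^2/2F^2$,

$$
\frac{dJ}{d\beta}=\partial_\beta\frac{24\pi^2}{W_A}+\int\mathcal A\,\partial_\beta W\,d\xi=192\pi^2-\frac12\int\!\sqrt g\,R^2 ,
$$

where $g$ is the Jordan metric.

This metric is conformally flat. With $E_{\mu\nu}$ its traceless Ricci tensor, the Gauss-Bonnet theorem on $S^4$ reads $\int\sqrt g\,(R^2-12E_{\mu\nu}E^{\mu\nu})=384\pi^2$. Hence

$$
\frac{dJ}{d\beta}=-6\int\!\sqrt g\,E_{\mu\nu}E^{\mu\nu}<0 . \tag{18}
$$

The integral cannot vanish. If $E_{\mu\nu}=0$, then $R$ and $F$ are constant by the Bianchi identity, and the traceless field equation makes $\phi$ constant.

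By Theorem 1, $B(\beta')<B(\beta)$ for $\beta'$ slightly above $\beta$. If instead $B(\beta)=B_{HM}$, then $B(\beta')\le B(\beta)$ for all $\beta'$. Moreover, $B$ is lower semicontinuous in $\beta$, by Step 1 of Appendix A. A lower semicontinuous function that does not increase immediately to the right of any point is non-increasing.

Finally, take the GR minimizer $(\phi,u_0)$ and set $z=0$. By (17) this is an escape path for small $\beta$, and its cost tends to $B_{GR}$ as $\beta\to0$. Thus $B(\beta)\le B_{GR}$. If equality holds, $B$ is constant on $(0,\beta]$, and (18) forces its value to be $B_{HM}$. $\square$

The sign in (18) agrees with the first order result of [8]. It rules out the suppression of the de Sitter decay rate found in [9].

### 4.2 Weak gravity

We illustrate (1) with a perturbative calculation, which is not used in any proof. Take $R_A=0$ and $F_A=1$, and let $m^2=1/(3f_{RR}(0))$ be the squared scalaron mass. For the Starobinsky model $m^2=1/6\beta$.

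In the gauge $a=r$, the Euclidean form of (2) is

$$
\frac{L_E}{2\pi^2}=-3rF\Big(N+\frac1N\Big)-\frac{3r^2F'}{N}+\frac{r^3\phi'^2}{2N}+Nr^3(U+V).
$$

We put $N=1+\nu$, $F=1+\chi$ and $\phi=\phi_c$. Up to a total derivative, the leading correction to the flat Lagrangian is

$$
-3r\nu^2+\nu\,(3r^2\chi'-r^3e)+\tfrac34m^2r^3\chi^2 .
$$

We eliminate $\nu$ and then $\chi$. To first order in Newton's constant, at fixed $m$, this gives

$$
B\simeq B_0+\frac1{12}\int\frac{d^4p}{(2\pi)^4}\,\frac{m^2}{p^2+m^2}\,|\tilde X(p)|^2,\qquad X^\mu=x^\mu e(r), \tag{19}
$$

where the tilde denotes the Fourier transform. For $m\to\infty$ this is the Einstein result of [10].

For a thin wall of radius $\bar r$ and energy difference $\epsilon$, we have $e=\epsilon\,\theta(\bar r-r)$. Then $|\tilde X|=4\pi^2\epsilon\,\bar r^3|J_3(p\bar r)|/p^2$ and $B_0=\pi^2\epsilon\bar r^4/6$. Using

$$
\int_0^\infty J_3(x)^2\,\frac{dx}{x}=\frac16,\qquad \int_0^\infty\frac{xJ_3(x)^2\,dx}{x^2+\mu^2}=I_3(\mu)K_3(\mu),
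$$

we find

$$
B\simeq B_0\Big\{1+\frac{\epsilon\bar r^2}{6}\big[1-6I_3(m\bar r)K_3(m\bar r)\big]\Big\}. \tag{20}
$$

The square bracket grows from $0$ to $1$ as $m\bar r$ goes from $0$ to $\infty$. At this order the exponent therefore covers the whole interval between $B_0$ and the Coleman-De Luccia value.

## 5 Final Remarks

We have characterized the semiclassical exponent of closed FLRW transitions in $f(R)$ gravity as the minimum of a positive functional. This requires no constant Ricci scalar, no thin wall, no separability condition and no free tension parameters. The characteristics of the WDW equation are the Euclidean $O(4)$ equations, so the two formalisms agree at this order.

For the models considered, the direction of the effect does not depend on the model. The scalaron always makes the transition more probable than in the tangent Einstein theory. For a Minkowski vacuum it can remove almost all of the gravitational suppression, but it never brings the exponent down to the flat space value. For $V_A\ge0$, the $R^2$ term of the Starobinsky model never makes the false vacuum more stable than in GR.

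The results have definite limits. They concern the leading WKB order in the closed minisuperspace. We have not treated the flat metric, or recomputed the terms $\Gamma_1$ and $\Gamma_2$ of [6]. We therefore neither use nor confirm the singularity avoidance proposed there. Finite corrections of order $\hbar^0$ or $\hbar$ cannot reverse a strict inequality between exponents as $\hbar\to0$.

The lower bound has been proved only for Minkowski vacua, and Theorem 4 only for $V_A\ge0$. Models that grow faster than $R^2$ generally violate (iii), because $W\to0$ at large $F$. They would need a separate treatment of that direction.

## Appendix A. Existence of the minimizing bounce

Let $J_*=\inf J$ be finite. If $J_*=Q(W_T)$, the Hawking-Moss sphere attains it. We therefore assume $J_*<Q(W_T)$, which is automatic when $W_A\le0$.

**Step 1. A minimizing path exists.**

By (10), the part of a path that precedes a point at level $u\ge W_A$ costs at least $Q(u)$. A minimizing sequence therefore has $u_n\le W_T-\delta$ for some $\delta>0$. In particular, $\Delta_n\ge\delta$ on the line $\phi=\phi_T$.

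The same inequality bounds the total increase of $u_n$. The final value of $u_n$ is at least $\min W$, so $\int|du_n|$ is bounded. Testing (8) with a ball of fixed small radius then bounds $\int d\sigma_n$.

Outside the compact set $\{W\le w\}$ we have $\Delta_n\ge w-W_T$, so the length of the paths there is bounded. Since the metric (3) is complete, all the paths lie in one compact set.

We parametrize the paths by $d\tau=d\sigma+|du|$ and extend them by constants to a common closed interval. The functions $u_n$ and $\Delta_n^{3/2}$ are uniformly Lipschitz. Along a subsequence they converge uniformly to $u$ and $\Delta^{3/2}$.

Near a zero of $\Delta$, the paths cannot cross $\phi=\phi_T$ for large $n$. Passing to a further subsequence, we can thus assign a side to each zero, in a locally constant way. The first zero is on side A and the last is on side B. Hence there are consecutive zeros $\tau_1<\tau_2$ on sides A and B respectively.

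On $(\tau_1,\tau_2)$ the $\Phi_n$ are locally uniformly Lipschitz. A subsequence converges to an escape path with $\Delta>0$.

An integral functional whose integrand is non-negative, lower semicontinuous and convex in the velocity is lower semicontinuous under uniform convergence of paths with weak convergence of velocities [18]. We apply this on compact subintervals, and bound the cost before $\tau_1$ by $Q(u_n(\tau_1))$. The limit path then has cost at most $J_*$.

In the Starobinsky model with $V_A>0$, these estimates are locally uniform in $\beta$. Applied to minimizers with $\beta_n\to\beta$, they give $B(\beta)\le\liminf B(\beta_n)$ whenever the right side is below $B_{HM}$. Otherwise this inequality is trivial.

**Step 2. A minimizer with $\Delta>0$ solves (5).**

Parametrize the minimizer by its own $\tau$. Let $v$ denote the components of $\sqrt{2\Delta}\,d\Phi/d\tau$ in an orthonormal frame. Since the cost is finite, for almost every $\tau$ the vector $v$ lies in the open set where $\ell$ is finite and $C^1$ in $v$.

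Keep $u(\tau)$ fixed. On a compact subinterval, vary $v$ by small bounded functions, supported where $(u,v,du/d\tau)$ stays in a compact part of that set. Both the cost and the final value of $\Phi$ are $C^1$ under these variations. The derivative of the final value is onto, because every component of $v$ can be varied.

The Lagrange multiplier rule then provides a locally Lipschitz covector $p$ such that, almost everywhere,

$$
p=\sqrt{2\Delta}\;\mathcal A\,\frac{v}{|v|},\qquad \nabla_\tau p=\frac{\langle p,d\Phi/d\tau\rangle}{2\Delta}\,\nabla W . \tag{21}
$$

Here $\mathcal A$ is the area of the maximizing ball, and $p=0$ where $v=0$.

The second equation is linear and homogeneous in $p$. If $p$ vanished anywhere it would vanish identically, and $\Phi$ could not change sides. So the radius $\rho$ of the maximizing ball is positive and locally Lipschitz.

The relation $du=-3c\,d\sigma/\rho$ shows that $d\xi=-d\sigma/2\Delta$ defines a locally bi-Lipschitz parameter. In terms of it, (21) is the first equation in (5), with $|\dot\Phi|^2=2(W-u)$.

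Differentiating this last relation gives $\dot u=3(\dot\rho/\rho)|\dot\Phi|^2$. The maximizing ball satisfies $\dot u=3(c/\rho)|\dot\Phi|^2$. Hence $\dot\rho=c$, which gives the second equation in (5). The third follows by differentiation wherever $c$ is continuous and nonzero. This covers the region $u\le0$, where $c\ge1$.

Where $u>0$ the integrand is also smooth in $u$, and we may vary $u$. The conjugate momentum is $\mathcal V$, so $\mathcal V$ and $c$ are continuous. The Euler-Lagrange equation is

$$
\dot{\mathcal V}=\mathcal A-2\Delta\,\partial_u\mathcal A|_{\mathcal V}.
$$

At $c=0$ this gives $\dot{\mathcal V}=\mathcal A(1+3\Delta/u)>0$, while $\dot u=0$. The zeros of $c$ are thus isolated, and the third equation holds there by continuity.

Finally, by (10) the set $u\le0$ is a final segment of the path. Just before it, $u$ decreases along the path and $c\neq0$, so $c>0$. The solution therefore continues smoothly across $u=0$.

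**Step 3. The ends are regular.**

By (6), $h$ is strictly decreasing, so $\rho$ is monotone near each end.

Near the final end $\rho$ is bounded. Indeed, either $h>0$ and $\rho$ decreases towards that end, or $h\le0$ and $\rho^2\le3/u$ with $u$ positive and non-decreasing towards it. Since $-\dot h\ge\rho^{-2}=h^2+u/3$, this end lies at finite $\xi$.

Suppose that $\rho$ tends to a positive limit there. The solution then extends smoothly to the end, with $\dot\Phi=0$. We have $\nabla W\ne0$ at that point, since otherwise $\Phi$ would be constant by uniqueness. At parameter distance $\varepsilon$ from the end, $\Delta$ is therefore of order $\varepsilon^2$. By (9), the remaining cost is at least a positive constant times $\varepsilon^3$.

Replace this last piece by a descent along $-\nabla W$ with $du=\frac12dW$. The descent reaches $\Delta=0$ after $u$ has dropped by $\Delta$. Along it $d\sigma/|du|=O(\Delta^{1/2})$, and (9) gives $\ell=O(d\sigma^4/|du|^3)$. Its cost is $O(\Delta^3)=O(\varepsilon^6)$, which contradicts minimality.

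Hence $\rho\to0$, $\dot\rho\to1$ and $\dot\Phi\to0$. The final end is a regular center on side B.

If $W_A>0$, then $u$ is bounded away from zero near the initial end. By (10), the cost of an initial piece is a function of its last value of $u$, plus the integral of $\ell$ along the reversed piece. The same argument then shows that the initial end is a regular pole on side A.

If $W_A\le0$, then $u_{\rm in}=W_A$, so $\Phi\to\Phi_A$ and $\dot\Phi\to0$. If this happened at finite $\xi$, then $\rho$ would be finite and positive there, and uniqueness would give $\Phi\equiv\Phi_A$. So the solution extends to $\xi=\infty$.

In all cases the minimizer is a bounce. Together with section 2.2, this proves Theorem 1. $\square$
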